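\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\ent}[2]{\mathcal H\left(#1\,\middle|\,#2\right)}

\title{Long-time behaviour of mean field kinetic particles\\ via the Pr\'ekopa--Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Monmarch\'e's theorem that $N$ mean field kinetic particles in a convex potential converge to equilibrium in relative entropy at a rate independent of $N$, for any friction and without a smallness condition on the interaction. A deterministic shift of the trajectories gives a log-Harnack inequality, and one application of the Pr\'ekopa--Leindler inequality turns it into a contraction of the entropy. No modified entropy, Fisher information or regularity theory is needed, and the constants are explicit. Uniform in time propagation of chaos and exponential convergence for the Vlasov--Fokker--Planck equation follow.
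\end{abstract}

\section{Settings and main results}

Given $\gamma,\sigma>0$ and two potentials $V,W$ on $\R^d$, consider the Vlasov--Fokker--Planck equation
\begin{equation}\label{EqVFP}
\partial_t m_t+y\cdot\na_x m_t=\na_y\cdot\left(\frac{\sigma^2}{2}\na_y m_t+\big(\na V+\na W*m_t+\gamma y\big)m_t\right)
\end{equation}
for a probability density $m_t(x,y)$ on $\R^d\times\R^d$, the convolution acting on the position $x$. It is the mean field limit of the system $Z_N=(X_i,Y_i)_{1\le i\le N}$ defined by
\begin{equation}\label{EqParticles}
\left\{\begin{aligned}
\dd X_i&=Y_i\,\dd t,\\
\dd Y_i&=-\gamma Y_i\,\dd t-\Big(\na V(X_i)+\frac1N\sum_{j=1}^N\na W(X_i-X_j)\Big)\dd t+\sigma\,\dd B_i,
\end{aligned}\right.
\end{equation}
where the $B_i$ are independent Brownian motions. Since the noise acts only on the velocities, the dissipation of the entropy of \eqref{EqParticles} does not control the entropy itself. Monmarch\'e \cite{Monmarche2017} proved that, under convexity conditions, the entropy nevertheless decays exponentially fast, with constants that do not depend on $N$. His other results on \eqref{EqVFP} and \eqref{EqParticles} rest on this theorem, and our purpose is to give it a simpler proof.

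The usual approach to such estimates is due to Villani \cite{Villani2009}. One adds to the entropy a twisted Fisher information, differentiates the sum along the flow, and closes the estimate with a log-Sobolev inequality. Time-dependent weights, or a separate regularization estimate, then remove the Fisher information of the initial law. The proof in \cite{Monmarche2017} invokes a general theorem of this kind from \cite{MonmarcheGamma}. See \cite{Baudoin} for a $\Gamma_2$ version of the method, and \cite{GuillinMonmarche,CLRW} for other mean field settings.

A second approach goes through hypercontractivity. It combines a Harnack inequality either with a contraction property of the drift \cite{Wang2017} or with $L^2$ hypocoercivity \cite{HKMR}; the constants in \cite{HKMR} are uniform in $N$ for weak interactions. Recently, Lu \cite{Lu} and Li and Lu \cite{LiLu} obtained rates of the optimal order for convex potentials, with no upper bound on the Hessian. Their results are sharper than ours. They require the second time derivative of a Wasserstein distance, estimates on Brenier maps and an approximation procedure.

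We work under the following conditions, where $\|\cdot\|_\infty$ is the supremum of the operator norm.

\begin{assu}\label{HypPot}
The potentials $V$ and $W$ are $C^2$ with bounded Hessians, $W$ is even, and $\na^2V\ge c_1I$, $\na^2W\ge-c_2I$ for some $0\le c_2<c_1$. We set
\[\kappa=c_1-c_2,\qquad M=\|\na^2V\|_\infty+\|\na^2W\|_\infty.\]
\end{assu}

This covers the potentials of \cite[Assumption 1]{Monmarche2017}, where the higher derivatives are also bounded and $c_2<c_1/2$ (a negative $c_2$ may be replaced by $0$). Write $m_t^{(N)}$ for the law of $Z_N(t)$ and $m_\infty^{(N)}$ for the invariant Gibbs measure, given by \eqref{EqGibbs} below. The relative entropy $\ent{\nu}{\mu}$ is $\int\ln\frac{\dd\nu}{\dd\mu}\,\dd\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise. The main result is \cite[Theorem 1]{Monmarche2017}, with new constants.

\begin{thm}\label{ThmMain}
Under Assumption \ref{HypPot}, for all $N\ge1$, all initial laws $m_0^{(N)}$ and all $t\ge0$,
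\[\ent{m_t^{(N)}}{m_\infty^{(N)}}\le Ce^{-\chi t}\,\ent{m_0^{(N)}}{m_\infty^{(N)}},\]
where
\[C=e^{\chi}=1+\frac{2\gamma\min(\kappa,1)}{(8+2\gamma+M)^2}.\]
\end{thm}

The idea is to compare two quadratic terms. By Girsanov's theorem, moving the starting point of the process by a fraction $\varepsilon$ of the way from $z$ to $z'$ has an entropic cost of order $\varepsilon^2|z-z'|^2$. Strong convexity of the energy gives a gain of order $\varepsilon(1-\varepsilon)|z-z'|^2$ at the same intermediate point. Whatever the constants, the two terms are equal for some $\varepsilon\in(0,1)$. What remains after they cancel is the hypothesis of the Pr\'ekopa--Leindler inequality, whose conclusion says that the entropy is contracted by the factor $1-\varepsilon$.

Each half of this argument is known, and we prove both in full. The shift by a cubic polynomial, and the resulting log-Harnack inequality for kinetic diffusions, are due to Guillin and Wang \cite{GuillinWang}, following the coupling method of \cite{ATW}. The use of the Pr\'ekopa--Leindler inequality comes from Maurey \cite{Maurey} and Bobkov and Ledoux \cite{BobkovLedoux}; the form we need is the hypercontractivity of infimum convolutions of Bobkov, Gentil and Ledoux \cite{BGL2001}. For reversible diffusions, log-Harnack inequalities are related to infimum convolutions in \cite{BGL2001,BGL2015}. Our contribution is the observation that the two halves together give hypocoercivity in entropy, which we have not seen elsewhere. One could also start from the reverse log-Sobolev inequality of \cite[Section 3]{GuillinWang}, but that route needs a Bismut formula, a log-Sobolev inequality and the adjoint semigroup. The proof below needs none of these.

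For completeness we also recover Theorems 3 and 4 of \cite{Monmarche2017}, which concern independent initial particles. We do not return to the confidence intervals that are deduced there from Theorem \ref{ThmMain}.

\begin{assu}\label{HypInit}
The initial law is $m_0^{(N)}=m_0^{\otimes N}$, where $m_0$ has a finite second moment and $\int m_0\ln m_0<\infty$.
\end{assu}

Let $\W_2$ be the quadratic Wasserstein distance, and let $m_t^{(1,N)}$, $t\in[0,\infty]$, be the one-particle marginal of $m_t^{(N)}$.

\begin{thm}\label{ThmChaos}
Under Assumptions \ref{HypPot} and \ref{HypInit}, there are $\alpha>0$, depending only on $V,W,\gamma$, and $K>0$ such that for all $N\ge1$ and $t\ge0$,
\[\W_2\big(m_t^{(1,N)},m_t\big)\le KN^{-\alpha}.\]
\end{thm}

\begin{thm}\label{ThmVFP}
Under Assumptions \ref{HypPot} and \ref{HypInit}, there are an equilibrium $m_\infty$ of \eqref{EqVFP}, independent of $m_0$, and $K>0$ such that for all $t\ge0$,
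\[\|m_t-m_\infty\|_1\le Ke^{-\chi t/2}.\]
\end{thm}

Section \ref{SecParticles} contains the whole proof of Theorem \ref{ThmMain}. Sections \ref{SecChaos} and \ref{SecVFP} derive Theorems \ref{ThmChaos} and \ref{ThmVFP} from it.

\bigskip

\textbf{Notation:} $|\cdot|$ is the Euclidean norm. The letter $K$ denotes constants that depend only on $V,W,\gamma,\sigma$ and $m_0$, and its value may change. For a Markov kernel $P$ we write $Pg(z)=\int g(z')P(z,\dd z')$ and $\nu P=\int P(z,\cdot)\,\nu(\dd z)$.

\section{The particle system}\label{SecParticles}

Since $W$ is even, \eqref{EqParticles} is the equation
\begin{equation}\label{EqLangevin}
\dd X=Y\dd t,\qquad \dd Y=-\gamma Y\dd t-\na U_N(X)\dd t+\sigma\,\dd B
\end{equation}
on $\R^{dN}\times\R^{dN}$, with $U_N(x)=\sum_iV(x_i)+\frac1{2N}\sum_{i,j}W(x_i-x_j)$. Its coefficients are Lipschitz, so it is well posed. It is classical (see e.g.\ \cite{Talay}) that its semigroup $(P_t)_{t\ge0}$ preserves the probability measure
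\begin{equation}\label{EqGibbs}
m_\infty^{(N)}\ \propto\ \exp\left(-\frac{2\gamma}{\sigma^2}\Big(U_N(x)+\frac{|y|^2}2\Big)\right)\dd x\,\dd y.
\end{equation}

Besides Girsanov's theorem, we use two textbook facts. The first is the variational formula \cite[Lemma 1.4.3]{DupuisEllis}
\begin{equation}\label{EqDV}
\ent{\nu}{\mu}=\sup_g\left(\int g\,\dd\nu-\ln\int e^g\,\dd\mu\right),
\end{equation}
where $g$ ranges over the bounded measurable functions. The second is the Pr\'ekopa--Leindler inequality (see \cite{Gardner}): if $\theta\in(0,1)$ and $f_0,f_1,f_2$ are nonnegative integrable functions on $\R^n$ such that $f_0(\theta z+(1-\theta)z')\ge f_1(z)^\theta f_2(z')^{1-\theta}$ for all $z,z'$, then
\[\int f_0\ge\left(\int f_1\right)^{\theta}\left(\int f_2\right)^{1-\theta}.\]

\begin{lem}\label{LemHessian}
Under Assumption \ref{HypPot}, $\kappa I\le\na^2U_N\le MI$ for all $N$.
\end{lem}

\begin{proof}
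For $x,v\in\R^{dN}$,
\[v\cdot\na^2U_N(x)v=\sum_iv_i\cdot\na^2V(x_i)v_i+\frac1{2N}\sum_{i,j}(v_i-v_j)\cdot\na^2W(x_i-x_j)(v_i-v_j),\]
and $\frac1{2N}\sum_{i,j}|v_i-v_j|^2=|v|^2-\frac1N|\sum_iv_i|^2\le|v|^2$.
\end{proof}

\begin{lem}\label{LemHarnack}
Under Assumption \ref{HypPot}, the kernel $P=P_1$ satisfies
\begin{equation}\label{EqHarnack}
Pg(z)\le\ln P(e^g)(z')+A|z-z'|^2
\end{equation}
for all $z,z'$ and all bounded measurable $g$, with $A=(8+2\gamma+M)^2/(2\sigma^2)$.
\end{lem}

\begin{proof}
Write $z'-z=h=(h_1,h_2)$ and set
\[\varphi(t)=(1-t)^2\big((1+2t)h_1+t\,h_2\big),\qquad t\in[0,1].\]
Then $(\varphi,\dot\varphi)$ equals $h$ at time $0$ and vanishes at time $1$. By the Cauchy--Schwarz inequality, $|\varphi|\le|h|$, $|\dot\varphi|\le2|h|$ and $|\ddot\varphi|\le8|h|$ on $[0,1]$.

Let $Z=(X,Y)$ solve \eqref{EqLangevin} from $z$, and let $Z'=(X+\varphi,Y+\dot\varphi)$. Then $Z'_0=z'$, $Z'_1=Z_1$, and $Z'$ solves \eqref{EqLangevin} with $B_t$ replaced by $B'_t=B_t+\int_0^tu_s\,\dd s$, where
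\[\sigma u=\ddot\varphi+\gamma\dot\varphi+\na U_N(X+\varphi)-\na U_N(X).\]
The process $u$ is adapted, and $\frac12|u|^2\le A|h|^2$ by Lemma \ref{LemHessian}. By Girsanov's theorem, $B'$ is a Brownian motion on $[0,1]$ under the probability measure with density
\[R=\exp\left(-\int_0^1u_t\cdot\dd B_t-\frac12\int_0^1|u_t|^2\,\dd t\right).\]
Under this measure $Z_1=Z_1'$ has law $P(z',\cdot)$. Hence, by Jensen's inequality,
\[\ln P(e^g)(z')=\ln\E\big(Re^{g(Z_1)}\big)\ge\E g(Z_1)+\E\ln R\ge Pg(z)-A|h|^2.\qedhere\]
\end{proof}

\begin{lem}\label{LemContraction}
Let $P$ be a Markov kernel on $\R^n$ that satisfies \eqref{EqHarnack} for some $A>0$. Suppose that $P$ preserves a probability measure $\mu=e^{-F}\dd z$ with $\na^2F\ge\rho I$, $\rho>0$. Then for every probability measure $\nu$,
\[\ent{\nu P}{\mu}\le\theta\,\ent{\nu}{\mu},\qquad\text{where }\theta=\frac{2A}{2A+\rho}.\]
\end{lem}

\begin{proof}
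Let $g$ be bounded and measurable, let $z,z'\in\R^n$, and put $w=\theta z+(1-\theta)z'$. Inequality \eqref{EqHarnack} at the pair $(z,w)$ and the convexity of $F$ give
\begin{align*}
\ln P(e^g)(w)&\ge Pg(z)-A(1-\theta)^2|z-z'|^2,\\
-F(w)&\ge-\theta F(z)-(1-\theta)F(z')+\frac\rho2\,\theta(1-\theta)|z-z'|^2.
\end{align*}
By the choice of $\theta$, the quadratic terms cancel when we add these lines. Thus
\[P(e^g)(w)\,e^{-F(w)}\ge\Big(e^{Pg(z)/\theta}e^{-F(z)}\Big)^{\theta}\Big(e^{-F(z')}\Big)^{1-\theta}.\]
The Pr\'ekopa--Leindler inequality and the invariance of $\mu$ yield
\begin{equation}\label{EqDual}
\left(\int e^{Pg/\theta}\,\dd\mu\right)^{\theta}\le\int P(e^g)\,\dd\mu=\int e^g\,\dd\mu.
\end{equation}
Applying \eqref{EqDV} to the function $Pg/\theta$, and then \eqref{EqDual}, we get
\[\int g\,\dd(\nu P)=\theta\int\frac{Pg}{\theta}\,\dd\nu\le\theta\,\ent{\nu}{\mu}+\ln\int e^g\,\dd\mu.\]
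Since $g$ is arbitrary, \eqref{EqDV} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemmas \ref{LemHessian} and \ref{LemHarnack}, Lemma \ref{LemContraction} applies to $P_1$ and $\mu=m_\infty^{(N)}$ with $\rho=2\gamma\min(\kappa,1)/\sigma^2$. Here $1/\theta=1+\rho/(2A)=e^{\chi}$. Moreover no $P_s$ increases the entropy, since \eqref{EqDual} holds for $P_s$ with $\theta=1$ by Jensen's inequality. Therefore, for $\nu=m_0^{(N)}$,
\[\ent{\nu P_t}{\mu}\le e^{-\chi\lfloor t\rfloor}\ent{\nu}{\mu}\le e^{\chi}e^{-\chi t}\,\ent{\nu}{\mu}.\qedhere\]
\end{proof}

\textbf{Remarks:} the factor $\theta$ in Lemma \ref{LemContraction} cannot be improved. For the Ornstein--Uhlenbeck process $\dd Z=-Z\dd t+\sqrt2\,\dd B$ at time $t$, one has $\rho=1$ and $2A=(e^{2t}-1)^{-1}$. This gives $\theta=e^{-2t}$, which is attained by translates of $\mu$.

Convexity is used only to obtain \eqref{EqDual}, and a log-Sobolev inequality can replace it. Let $Q_tf(z)=\inf_{z'}\big(f(z')+|z-z'|^2/(2t)\big)$. By \cite[Theorem 2.1]{BGL2001}, if $\mu$ has a density and $\int f\ln f\,\dd\mu\le\frac1{2\rho}\int|\na f|^2/f\,\dd\mu$ for all smooth probability densities $f$ relative to $\mu$, then $\|e^{Q_tf}\|_{L^{1+\rho t}(\mu)}\le\|e^f\|_{L^1(\mu)}$ for all bounded measurable $f$. Since \eqref{EqHarnack} reads $Pg\le Q_{1/(2A)}\ln P(e^g)$, this gives \eqref{EqDual} again. The argument thus also recovers Villani's entropy decay under a bounded Hessian and a log-Sobolev inequality.

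Finally, $C$ and $\chi$ depend neither on $d$ nor on $\sigma$, and $C\le33/32$. In the quadratic case $V=W=|x|^2/2$ with $\gamma=\sigma=1$, where the true rate is of order one, Theorem \ref{ThmMain} gives $\chi=\ln(73/72)>10^{-2}$. The bound computed in \cite{Monmarche2017} for this example is $2\times10^{-63}$.

\section{Propagation of chaos}\label{SecChaos}

Assumptions \ref{HypPot} and \ref{HypInit} are in force from now on. As in \cite{Monmarche2017}, we combine a large time estimate with the finite time coupling of \cite{Sznitman}.

Set $G_t=\na V+\na W*m_t$. The solution $m_t$ of \eqref{EqVFP} is the law of the nonlinear process
\begin{equation}\label{EqNonlinear}
\dd\overline X=\overline Y\dd t,\qquad\dd\overline Y=-\gamma\overline Y\dd t-G_t(\overline X)\dd t+\sigma\,\dd B.
\end{equation}
As the forces are Lipschitz, this equation is well posed for every initial law with a finite second moment, and $m_0\mapsto m_t$ is continuous for $\W_2$ (see \cite{Sznitman,Meleard}).

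\begin{lem}\label{LemTwoBounds}
There is $b>0$, depending only on $M$ and $\gamma$, such that for all $N\ge1$ and $t\ge0$,
\begin{align}
\W_2\big(m_t^{(1,N)},m_\infty^{(1,N)}\big)&\le Ke^{-\chi t/2},\label{EqLong}\\
\W_2\big(m_t^{(1,N)},m_t\big)&\le Ke^{bt}N^{-1/2}.\label{EqShort}
\end{align}
\end{lem}

\begin{proof}
Since $\na W(0)=0$, Lemma \ref{LemHessian} and Taylor's formula give
\[\sum_i\Big(\na V(0)\cdot x_i+\frac\kappa2|x_i|^2\Big)\le U_N(x)-U_N(0)\le\sum_i\Big(\na V(0)\cdot x_i+\frac M2|x_i|^2\Big).\]
Hence, with $\Psi=\frac{2\gamma}{\sigma^2}\big(U_N(x)-U_N(0)+\frac12|y|^2\big)$,
\[\ent{m_0^{\otimes N}}{m_\infty^{(N)}}=N\int m_0\ln m_0+\int\Psi\,\dd m_0^{\otimes N}+\ln\int e^{-\Psi}\le KN.\]
A probability measure $\mu=e^{-F}\dd z$ with $\na^2F\ge\rho I$ satisfies Talagrand's inequality $\W_2^2(\nu,\mu)\le\frac2\rho\ent{\nu}{\mu}$, see \cite{OttoVillani}. So Theorem \ref{ThmMain} gives $\W_2^2(m_t^{(N)},m_\infty^{(N)})\le KNe^{-\chi t}$. Both laws are exchangeable, and the cost of a coupling is the sum of the costs of its $N$ one-particle marginals. This proves \eqref{EqLong}.

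For \eqref{EqShort}, let $\overline Z_N=(\overline X_i,\overline Y_i)_i$ consist of $N$ independent solutions of \eqref{EqNonlinear}, with the same initial values and Brownian motions as $Z_N$. It\^o's formula and Gr\"onwall's lemma give $\E|\overline X_1(t)|^2\le Ke^{b_0t}$, with $b_0$ depending only on $M$. Put
\[\xi_{ij}=\na W(\overline X_i-\overline X_j)-\na W*m_t(\overline X_i),\qquad\xi=\Big(\frac1N\sum_j\xi_{ij}\Big)_{1\le i\le N}.\]
For $j\ne i$, the variable $\xi_{ij}$ is centred conditionally on $(\overline X_k)_{k\ne j}$. So $\xi_{i1},\dots,\xi_{iN}$ are orthogonal in $L^2$. Since $\E|\xi_{ij}|^2\le2M^2\E|\overline X_1|^2$ for all $i,j$, we get $\E|\xi|^2\le Ke^{b_0t}$. The difference $D=Z_N-\overline Z_N$ vanishes at time $0$ and satisfies $|\dot D|\le(1+\gamma+M)|D|+|\xi|$. By Gr\"onwall's lemma, $\E|D(t)|^2\le Ke^{2bt}$ for a suitable $b$, and \eqref{EqShort} follows by exchangeability.
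\end{proof}

\begin{prop}\label{PropW2}
Equation \eqref{EqVFP} has an equilibrium $m_\infty$, independent of $m_0$, such that $\W_2(m_t,m_\infty)\le Ke^{-\chi t/2}$ for all $t\ge0$.
\end{prop}

\begin{proof}
For $t\ge\tau$, \eqref{EqLong} gives the first of the bounds
\begin{equation}\label{EqCauchy}
\W_2\big(m_t^{(1,N)},m_\tau^{(1,N)}\big)\le Ke^{-\chi\tau/2},\qquad\W_2(m_t,m_\tau)\le Ke^{-\chi\tau/2}.
\end{equation}
The second follows from \eqref{EqShort} by letting $N\to\infty$. By completeness, $m_t$ converges in $\W_2$ to some $m_\infty$, at the stated rate. The limit is an equilibrium because the flow of \eqref{EqNonlinear} is continuous for $\W_2$. Lemma \ref{LemTwoBounds} now gives $\limsup_N\W_2(m_\infty^{(1,N)},m_\infty)\le Ke^{-\chi t/2}$ for every $t$. Thus $m_\infty=\lim_Nm_\infty^{(1,N)}$, which does not depend on $m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmChaos}]
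For all $t,\tau\ge0$,
\[\W_2\big(m_t^{(1,N)},m_t\big)\le Ke^{b\tau}N^{-1/2}+Ke^{-\chi\tau/2}.\]
For $t\le\tau$ this follows from \eqref{EqShort}. For $t\ge\tau$ it follows from \eqref{EqShort} at time $\tau$ and \eqref{EqCauchy}. Taking $\tau=\ln N/(2b+\chi)$ gives the result with $\alpha=\chi/(4b+2\chi)$.
\end{proof}

\section{The Vlasov--Fokker--Planck equation}\label{SecVFP}

The shift of Lemma \ref{LemHarnack} also upgrades Proposition \ref{PropW2} to convergence in entropy. This use of a log-Harnack inequality for nonlinear equations is that of Ren and Wang \cite{RenWang}.

\begin{proof}[Proof of Theorem \ref{ThmVFP}]
Fix $t\ge0$ and let $G_\infty=\na V+\na W*m_\infty$. This field is $M$-Lipschitz, and by Proposition \ref{PropW2}, for all $s\ge0$,
\[\sup_x|G_{t+s}(x)-G_\infty(x)|\le M\,\W_2(m_{t+s},m_\infty)\le Ke^{-\chi t/2}.\]
Regard \eqref{EqNonlinear} as an ordinary stochastic differential equation with the given field $(G_s)_{s\ge0}$, and let $S$ be its transition kernel from time $t$ to time $t+1$. Let $S_\infty$ be the corresponding kernel for the field $G_\infty$. Then $m_tS=m_{t+1}$ and $m_\infty S_\infty=m_\infty$.

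Repeat the proof of Lemma \ref{LemHarnack}, with $Z$ following the first dynamics from $z$. The shifted process $Z'$ solves the second equation from $z'$, driven by $B+\int u$, where now
\[\sigma u_s=\ddot\varphi(s)+\gamma\dot\varphi(s)+G_\infty\big(X_s+\varphi(s)\big)-G_{t+s}(X_s).\]
Since $|u_s|^2\le K(|z-z'|^2+e^{-\chi t})$, we obtain for every bounded measurable $g$
\[Sg(z)\le\ln S_\infty(e^g)(z')+K\big(|z-z'|^2+e^{-\chi t}\big).\]
Integrate this against an optimal coupling of $m_t$ and $m_\infty$. Jensen's inequality and Proposition \ref{PropW2} give
\[\int g\,\dd m_{t+1}\le\ln\int e^g\,\dd m_\infty+Ke^{-\chi t}.\]
By \eqref{EqDV}, $\ent{m_{t+1}}{m_\infty}\le Ke^{-\chi t}$. Pinsker's inequality $\|\nu-\mu\|_1^2\le2\ent{\nu}{\mu}$ proves the theorem for times at least $1$. For smaller times the bound $\|m_t-m_\infty\|_1\le2$ suffices.
\end{proof}

\end{document}
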